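\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
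\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}

\title{Homogeneous spaces and maximal subgroups of $\boldsymbol{\Cr_n(\CC)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, when a connected linear algebraic group with an affine dense orbit is a maximal connected algebraic group of birational transformations. For a semisimple group with an arbitrary dense orbit we reduce the question to the fibre of the affinization of the orbit. For the simple groups of rank at least $9$, and for $E_7$ and $E_8$, we list all the affine homogeneous spaces that give maximal subgroups.
\end{abstract}

\maketitle

\section{Introduction}

All varieties and groups are defined over $\CC$.

The \emph{Cremona group} $\Cr_n(\CC)=\Bir(\PP^n)$ is not an algebraic group when $n\geq2$, and one of the oldest questions about it is to find its \emph{maximal connected algebraic subgroups}. The answer is due to Enriques \cite{Enr} for $n=2$ and to Umemura \cite{Ume} for $n=3$. Blanc, Fanelli and Terpereau \cite{BFT} revisited the latter case with the Minimal Model Program, and Fong and Zimmermann \cite{FoZ} recently carried this method over to the product of $\PP^2$ with an irrational curve.

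For $n\geq4$, Demazure \cite{Dem70} described the subgroups that contain a torus of dimension $n$, and Blanc and Floris \cite{BF} obtained a reduction step for fibrations over $\PP^1$. Some connected algebraic subgroups lie in no maximal one \cite{FFZ,Kol}. Floris and Zikas \cite{FZ} proved that $\SO_n$ is maximal when it acts on the Umemura quadric fibration attached to a square-free binary form with at least four roots. Their proof finds all equivariant Sarkisov links, which requires a fine study of divisorial contractions for this one action.

In this paper we treat all semisimple groups with a dense orbit at once, and we do so without the Sarkisov program. In dimensions $2$ and $3$ every maximal subgroup has a dense orbit, apart from those of the Umemura quadric fibrations. Our starting point is that the Lie algebra of a larger group consists of regular vector fields on the dense orbit, and so acts on its ring of regular functions.

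Let $G\subset\Bir(X)$ be semisimple, with dense orbit $G/H$. The regular functions on $G/H$ define a fibration
\[
G/H\longrightarrow G/K \quad\text{with fibre}\quad F=K/H .
\]
If $G/H$ is affine, that is, if $H$ is reductive, then $K=H$ and $F$ is a point. Following Serre \cite{Ser}, a subgroup of $G$ is \emph{irreducible} if it lies in no proper parabolic subgroup. For $G=\SL_n$ this is the usual notion.

An \emph{extension} of $(G,H)$ is a semisimple group $G'\supset G$ together with three data: an open orbit $G/J$ in a flag variety $G'/P$, a factorization $L=JR$ of a Levi subgroup of $P$ into reductive subgroups with $J\cap R=K$, and a prolongation to $R$ of the action of $K$ on $F$. It is \emph{proper} if $G'\neq G$. Definition \ref{def:ext} gives the details.

The main theorem reads as follows.

\begin{introtheorem}[= Theorem \ref{thm:main}]\label{intro1}
Let $G\subset\Bir(X)$ be a connected linear algebraic group with a dense orbit $G/H$ of positive dimension.
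\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $G/H$ is affine, then $G$ is maximal if and only if $G$ is semisimple, $H$ is irreducible and $(G,H)$ has no proper extension.
\item If $G$ is semisimple, then $G$ is maximal if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ is irreducible;
\item $N_K(H)/H$ is finite and $K$ normalises no non-trivial unipotent subgroup of $\Bir(F)$;
\item $(G,H)$ has no proper extension.
\end{enumerate}
When \textup{(a)} and \textup{(b)} hold, every connected algebraic subgroup containing $G$ is an extension, and $G$ lies in a maximal one.
\end{enumerate}
\end{introtheorem}

Proper extensions are rare. For all but finitely many simple groups we list them in the affine case.

\begin{introtheorem}[= Theorem \ref{thm:list}]\label{intro2}
Let $G$ be a simply connected simple group, of rank at least $9$ or of type $E_7$ or $E_8$, and let $H\subsetneq G$ be reductive. The image of $G$ in $\Bir(G/H)$ is maximal if and only if $H$ is irreducible and is not conjugate to one of the following.
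\begin{enumerate}[label=\textup{(\roman*)}]
\item $G=\SL_n$, and $H$ is the stabiliser of the line spanned by a non-degenerate symmetric or alternating form.
\item $G=\Sp_n$, and $H=H_0\times\Sp_{n_1}\times\dots\times\Sp_{n_r}$ with $n=2s+\sum n_i$ and $n_i\geq4$. Here $H_0\subset\SL_2^s$ contains $\{\pm1\}^s$ if $r>0$, and contains the elements of $\{\pm1\}^s$ with product $1$ if $r=0$.
\item $G=\Spin_n$, and $H$ is the preimage of $\mathrm S(\Orth_{n_1}\times\dots\times\Orth_{n_r})$, where $n=\sum n_i$, or the preimage of a subgroup of $\SO_{n-1}$.
\item $G=\Spin_n$ with $n\in\{2m-1,2m\}$, and $A\cap B\subset H\subset N(A)\cap N(B)$. Here $A=\Spin_{2m-1}$ and $B=\SL_m$ or $\Sp_m$ are standard subgroups of $\Spin_{2m}$, and $G=A$ if $n$ is odd.
\item $G=E_7$, and $H$ is the stabiliser of a general line in the module of dimension $56$.
\end{enumerate}
\end{introtheorem}

Thus $E_8$ has no exceptions. In type $A$, classifying these maximal subgroups amounts to classifying irreducible linear groups, finite ones included. When the orbit is rational we get maximal subgroups of Cremona groups: for instance, each irreducible proper semisimple subgroup of $\SL_n$, $n\geq10$, gives one (Corollary \ref{cor:cremona}). Theorem \ref{thm:fib} twists the construction by a finite Galois cover. It yields new continuous families, and a short proof of the maximality result of \cite{FZ} quoted above for $n\geq4$.

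The closest earlier results of this shape concern compact manifolds. Onishchik \cite{Oni62,Oni77} studied inclusions between transitive Lie groups by means of factorizations, and Nagano \cite{Nag} related the enlargements of compact symmetric spaces to real flag manifolds. Open orbits of reductive groups in flag varieties were studied by Kimel'fel'd \cite{Kim}. In the birational setting the larger group need not preserve the orbit, and it may have an arbitrarily large unipotent radical.

We do not reach a classification of all maximal subgroups. Part (2) of Theorem \ref{intro1} gives no reduction when $G/H$ has only constant regular functions, and we do not tabulate the extensions for the remaining simple groups of small rank or for non-simple groups.

The paper is organised as follows. Section \ref{sec:prelim} gathers the facts on algebraic groups that we need. In Section \ref{sec:ext} we define extensions and show that they account for all larger groups. In Section \ref{sec:max} we prove the two theorems above and give the applications.

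\section{Preliminary results}\label{sec:prelim}

Subgroups are closed, and reductive groups may be disconnected. Semisimple groups are connected, and simple groups may have a finite centre. The group $\Sp_n$ acts on $\CC^n$. Gothic letters denote Lie algebras.

\subsection{Rational actions}

Let $G\subset\Bir(X)$ be a connected linear algebraic subgroup. An \emph{overgroup} of $G$ is a connected linear algebraic subgroup of $\Bir(X)$ containing $G$. If $X$ is unirational, for instance if $G$ has a dense orbit, then all connected algebraic subgroups of $\Bir(X)$ are linear. So $G$ is maximal exactly when it is its only overgroup.

By Weil's theorem an overgroup $G'$ acts regularly on a birational model of $X$. If $G$ has a dense orbit $G/H$, then $G'$ has a dense orbit $G'/H'$ that contains $G/H$ as an open subset, and $H=G\cap H'$. Two groups with dense orbits are birationally conjugate if and only if their pairs $(G,H)$ are isomorphic.

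When a group $K$ acts on $F$, we say that $K$ \emph{normalises} an algebraic subgroup $N\subset\Bir(F)$ if the two actions come from a rational action of a semidirect product $N\rtimes K$.

\subsection{Irreducible and observable subgroups}

A subgroup containing an irreducible subgroup is again irreducible. We also use that a reductive subgroup of a parabolic subgroup lies in one of its Levi subgroups.

\begin{lemma}\label{lem:irr}
Let $R$ be an irreducible subgroup of a connected reductive group $L$. Then $R$ is reductive and $\fl^R$ is the centre of $\fl$. If $L$ is semisimple, then $N_L(R)/R$ is finite.
\end{lemma}

\begin{proof}
The normaliser of a non-trivial unipotent subgroup lies in a proper parabolic subgroup \cite{BT}, so $R$ is reductive. Its centraliser is then reductive too. It contains no non-central torus of $L$, since $R$ lies in no proper Levi subgroup. So its identity component is $Z(L)^\circ$. Finally, the Lie algebra $(\fl/\fr)^R$ of $N_L(R)/R$ is a quotient of $\fl^R$.
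\end{proof}

\begin{lemma}\label{lem:closed}
Let $K\subset J$ be irreducible subgroups of a semisimple group $G$. If an irreducible affine $J$-variety $W$ has an open orbit isomorphic to $J/K$, then $W=J/K$.
\end{lemma}

\begin{proof}
As $J$ is reductive, $G\times^JW$ is an irreducible affine variety, and it contains $G/K$ as an open orbit. By Luna's criterion \cite{Lun}, an orbit $G/K$ in an affine variety is closed when $K$ is reductive and $N_G(K)/K$ is finite. By Lemma \ref{lem:irr} this applies here, so $G\times^JW=G/K$.
\end{proof}

A subgroup $K\subset G$ is \emph{observable} if $G/K$ is quasi-affine, or equivalently if $K$ is the stabiliser of a vector in a $G$-module. Every subgroup $H$ lies in a smallest observable subgroup $K$, its \emph{observable hull}, and $\CC[G/H]=\CC[G/K]$; see \cite[\S\S1--2]{Gro}. The variety $K/H$ is irreducible, because $G/K^\circ H$ is finite over $G/K$ and hence quasi-affine. The next lemma is a form of a theorem of Sukhanov \cite{Suk}.

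\begin{lemma}\label{lem:suk}
An observable, non-reductive subgroup $K$ of a semisimple group $G$ fixes a highest weight vector in a non-trivial simple $G$-module.
\end{lemma}

\begin{proof}
Write $K=G_v$. The orbit $Gv$ is not affine, so its closure contains a different, closed orbit. Choose an equivariant polynomial map to a $G$-module whose zero set is this closed orbit. The image $w$ of $v$ is non-zero and fixed by $K$, and $0\in\overline{Gw}$. By Bogomolov's theorem \cite{Bog}, \cite[\S7]{Gro}, the stabiliser of such a vector fixes a highest weight vector in a non-trivial simple module.
\end{proof}

\subsection{Factorizations}

If a connected group is a product $AB$ of two subgroups, it is also equal to $A^\circ B^\circ$. We use the following classification.

\begin{theorem}[Onishchik \cite{Oni62,Oni69}]\label{thm:oni}
Let $S$ be a simple group, not of type $B_3$, $D_4$ or $D_8$. Suppose that $S=AB$ with $A$ and $B$ proper connected reductive subgroups. Up to isogeny, automorphisms and the order of the factors, $(S,A,B)$ is one of
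\begin{gather*}
(\SL_{2m},\ \Sp_{2m},\ \SL_{2m-1}\cdot Z),\\
(\SO_{2m},\ \SO_{2m-1},\ \SL_m\cdot Z),\qquad (\SO_{2m},\ \SO_{2m-1},\ \Sp_m\cdot Z).
\end{gather*}
Here $m\geq2$ in the first line and $m\geq5$ in the second. The group $Z$ commutes with the preceding factor and is trivial, $\GG_m$ or, in the last case, possibly $\SL_2$. Conversely, all these triples are factorizations.
\end{theorem}

\section{Extensions of homogeneous spaces}\label{sec:ext}

In this section we describe the overgroups of a semisimple group with a dense orbit.

\subsection{Definition and first properties}

\begin{notation}\label{not}
The semisimple group $G$ acts faithfully on $O=G/H$. We denote by $K$ the observable hull of $H$, and we set $Y=G/K$ and $F=K/H$.
\end{notation}

\begin{definition}\label{def:rigid}
The fibre $F$ is \emph{rigid} if $N_K(H)/H$ is finite and $K$ normalises no non-trivial unipotent subgroup of $\Bir(F)$.
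\end{definition}

\begin{example}\label{ex:flag}
A projective fibre $F$, and in particular a point, is rigid. Indeed, $H\cap K^\circ$ is parabolic in $K^\circ$, so $N_K(H)/H$ is finite. Suppose that $K$ normalises a unipotent group $N$. Then $F$ is open and closed in a regular model for $N\rtimes K$, so $N$ acts regularly on $F$. Its fixed locus is non-empty by Borel's theorem, and is $K$-stable. Hence $N$ is trivial.
\end{example}

\begin{definition}\label{def:ext}
An \emph{extension} of $(G,H)$ is a semisimple group $G'\supset G$, together with a parabolic subgroup $P=L\ltimes U$ (possibly $P=G'$), an irreducible subgroup $R$ of the Levi subgroup $L$, and a subgroup $H_1\subset R$, such that:
\begin{enumerate}[label=(E\arabic*)]
\item $GP$ is open in $G'$, and $J:=G\cap P$ lies in $L$;
\item $L=JR$ and $J\cap R=K$;
\item $KH_1$ is dense in $R$, and $K\cap H_1=H$;
\item $G'$ acts faithfully on $G'/H_1U$.
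\end{enumerate}
It is \emph{proper} if $G'\neq G$. When $H$ is reductive, (E3) just says that $H_1=R$.
\end{definition}

\begin{lemma}\label{lem:ext}
An extension $G'$ is an overgroup of $G$ in $\Bir(O)$, with dense orbit $G'/H_1U$. Moreover $R$ contains $Z(L)^\circ$.
\end{lemma}

\begin{proof}
We have $G\cap H_1U=J\cap H_1=H$ and
\[
\dim G'/H_1U=\dim G/J+\dim J/K+\dim K/H=\dim O.
\]
This proves the first claim.

For the second, the centre of $\fl$ is the Lie algebra of $Z(L)^\circ$. We only use the claim when $K$ is irreducible, and we state and prove it under this assumption. Then $J$ is irreducible and $\fg^J=0$, so the Lie algebra of $J$ maps to zero in the trivial module $\fl/[\fl,\fl]$. By (E2), $\fr$ maps onto $\fl/[\fl,\fl]$, and so does $\fr^R$ because $R$ is reductive. By Lemma \ref{lem:irr}, $\fr^R$ lies in the centre of $\fl$. Hence it is the whole centre.
\end{proof}

\subsection{Overgroups preserve the affinization}

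\begin{proposition}\label{prop:descent}
Notation as in \ref{not}. Let $G'$ be an overgroup of $G$, with dense orbit $O'=G'/H'$. There is a subgroup $K'\supset H'$ of $G'$ such that $G\cap K'=K$, the orbit $Y$ is open in $Y'=G'/K'$, and $F$ is open and dense in $F'=K'/H'$.
\end{proposition}

\begin{proof}
The elements of $\fg'$ are regular vector fields on $O'$, hence on $O$. So the enveloping algebra of $\fg'$ acts on $\CC[O]=\CC[Y]$.

Let $a\colon G'\times O\dashrightarrow O$ be the action and let $f\in\CC[Y]$. The function $a^*f$ is regular near $\{e\}\times O$. Let $D$ be a vector field on an open subset of $O$, tangent to the fibres of $O\to Y$. The Taylor coefficients of $D(a^*f)$ at $e$, in the direction of $G'$, are of the form $D(uf)$ with $u$ in the enveloping algebra. They vanish because $uf\in\CC[Y]$. Thus $D(a^*f)=0$ for all such $D$.

Since the fibres of $O\to Y$ are irreducible, it follows that $a^*f\in\CC(G'\times Y)$. As $\CC(Y)$ is the fraction field of $\CC[Y]$, the group $G'$ acts rationally on $Y$, compatibly with its action on $O$.

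Let $Y'\supset Y$ be the dense orbit of a regular model of this action, and let $K'$ be the stabiliser of the base point. By homogeneity, $O\to Y$ extends to an equivariant morphism $O'\to Y'$. The closed set $O'\setminus O$ contains no component of a general fibre. All fibres over $Y$ are translates of each other under $G$, so $F=F'\cap O$ is dense in $F'$.
\end{proof}

\subsection{A structure result for overgroups}

\begin{proposition}\label{prop:structure}
Notation as in \ref{not}. Suppose that $K$ is irreducible and $F$ is rigid. Then every overgroup $G'$ of $G$ is an extension of $(G,H)$, with $H'=H_1U$. In particular $G'$ is semisimple.
\end{proposition}

\begin{proof}
We keep the notation of Proposition \ref{prop:descent} and denote by $y\in Y$ the base point. A normal subgroup of $G'$ that fixes a point of $Y'$, or of $O'$, acts trivially on that variety.

\emph{Step 1. The group $G'$ is reductive.}
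Let $V$ be the centre of its unipotent radical. The orbit $W=Vy\subset Y'$ is an affine space. Its stabiliser $J_0$ in $G$ contains $K$ and acts on $W$ by affine transformations. If $g\in G$ and $gy\in W$, then $gW=W$, because $V$ is normal. So $W\cap Y=J_0/K$, and this set is open in $W$. By Lemma \ref{lem:closed}, $J_0$ is transitive on $W$. But $J_0$ is reductive, so it fixes a point of $W$. Hence $W$ is a point.

Thus $V$ acts on $F'$, and its image in $\Bir(F)$ is normalised by $K$. By rigidity $V$ acts trivially on $F'$, hence on $O'$. Therefore $V$ is trivial.

\emph{Step 2. The group $G'$ is semisimple.}
The torus $Z(G')^\circ$ commutes with $G$, so it preserves the open orbits $O$ and $Y$. It acts on $Y$ through the finite group $N_G(K)/K$, hence trivially. It therefore embeds in $N_K(H)/H$, and is trivial by rigidity.

\emph{Step 3. The group $K'$ contains the unipotent radical of a parabolic subgroup containing it.}
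Let $P$ be minimal among the parabolic subgroups of $G'$ that contain $K'$, and let $U$ be its unipotent radical. Since $GK'$ is open in $G'$, so is $GP$. The group $J=G\cap P$ contains $K$, so it is reductive and lies in a Levi subgroup $L$ of $P$. This gives (E1).

Let $R\subset L$ be the image of $K'$ under the projection $P\to L$, so that $K'U=RU$. By the choice of $P$, the group $R$ is irreducible in $L$, and hence reductive.

Consider the orbit $W=Uy=RU/K'$. It is an irreducible affine variety, since $U$ is unipotent. It is a fibre of $Y'\to G'/RU$, so $J_1=G\cap RU=J\cap R$ acts on it with the open orbit $W\cap Y=J_1/K$. By Lemma \ref{lem:closed}, $J_1$ is transitive on $W$.

On the other hand, a Levi subgroup of $K'$ maps isomorphically onto $R$. It is therefore a Levi subgroup of $RU$, and equals $uRu^{-1}$ for some $u\in U$. So $R$, and with it $J_1$, fixes $u^{-1}y\in W$. Hence $W$ is a point, that is, $K'=RU$.

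\emph{Step 4. Conclusion.}
We now have $K=G\cap K'=J\cap R$. The fibre of $Y'\to G'/P$ through $y$ is the affine variety $L/R$, in which $J/K$ is an open orbit. Lemma \ref{lem:closed} gives $L=JR$, which proves (E2).

The unipotent group $U$ acts on $F'$ and is normalised by $K$, so it acts trivially. Thus $H'=H_1U$ with $H_1=H'\cap R$, and $F'=R/H_1$. Condition (E3) expresses that $F$ is dense in $F'$, and (E4) holds because $G'\subset\Bir(O)$.
\end{proof}

\section{Maximality}\label{sec:max}

We first give two ways of enlarging a semisimple group $G$ acting faithfully on $O=G/H$. The first adds translations by sections of a vector bundle, as in \cite{FFZ,Kol}.

\begin{example}\label{ex:trans}
Let $H\subset Q\subset G$ with $G/Q$ quasi-affine, and let $W$ be a $Q$-module. Suppose that $Q/H$ is open and dense in a homogeneous space $Z$ of $W\rtimes Q$, on which $W$ acts non-trivially. Then $O$ is open in $G\times^QZ$.

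A section of the vector bundle $G\times^QW$ is a map $s\colon G\to W$ with $s(gq)=q^{-1}s(g)$. It acts on $G\times^QZ$ by
\[
[g,z]\longmapsto[g,s(g)z].
\]
Since $G/Q$ is quasi-affine, the bundle is generated by a finite-dimensional $G$-module of sections. The image of this module in $\Bir(O)$ is a non-trivial unipotent group normalised by $G$. So $G$ is not maximal.
\end{example}

\begin{example}\label{ex:double}
Suppose that $H$ lies in a Levi subgroup $L=P\cap P^-$, where $P$ and $P^-$ are proper opposite parabolic subgroups. Let $P\times P^-$ act on $L/H$ through the projection $P\to L$, and consider
\[
(G\times G)\times^{P\times P^-}L/H\longrightarrow G/P\times G/P^-.
\]
The diagonal copy of $G$ has the open orbit $G/L$ in the base, and the preimage of this orbit is $O$. So $G\times G$ acts rationally on $O$. Unlike the diagonal, it is transitive on the base. Hence $G$ is not maximal.
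\end{example}

\subsection{The criterion}

\begin{proposition}\label{prop:nec}
Notation as in \ref{not}. If $G$ is maximal, then $F$ is rigid and $K$ is irreducible.
\end{proposition}

\begin{proof}
The group $N_G(H)/H$ acts faithfully on $O$ and commutes with $G$, so it is finite. Suppose that $K$ normalises a non-trivial unipotent subgroup of $\Bir(F)$, with centre $W$. After regularising the action of $W\rtimes K$, Example \ref{ex:trans} with $Q=K$ gives a contradiction. So $F$ is rigid.

If $K$ is reductive and not irreducible, it lies in a proper Levi subgroup, which Example \ref{ex:double} excludes.

Suppose that $K$ is not reductive. By Lemma \ref{lem:suk}, $H$ lies in the stabiliser $Q$ of a highest weight vector $v$ of a non-trivial simple module. The stabiliser of the line $\CC v$ is a proper parabolic subgroup $P=L\ltimes U$, and $U\subset Q\subset P$.

If $U\subset H$, then the torus $Z(L)^\circ$ normalises $H$, because it centralises $H/U$. It acts non-trivially on $v$, so $N_G(H)/H$ is infinite. This is a contradiction.

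If $U\not\subset H$, let $U_j$ be the last term of the descending central series of $U$ that is not contained in $H$. The next term $U_{j+1}$ is normal in $Q$ and lies in $H$, so it acts trivially on $Q/H$. Hence the $Q$-module $W=U_j/U_{j+1}$ acts on $Z=Q/H$, and it acts non-trivially. Example \ref{ex:trans} again gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:ss}
Let $G$ be a connected linear algebraic group acting faithfully and transitively on an affine variety $O$ of positive dimension. If $G$ is maximal in $\Bir(O)$, then $G$ is semisimple.
\end{lemma}

\begin{proof}
Suppose that the centre $V$ of the unipotent radical is non-trivial. If $\CC[O]^V=\CC$, then $V$ has a dense orbit, which is closed because $V$ is unipotent. So $O\cong V$, and $G$ lies in the affine group of $V$. This group is strictly contained in a projective linear group, so $G$ is not maximal.

Otherwise $\CC[O]^V$ contains $G$-submodules $M$ of arbitrarily large finite dimension. The vector group $M\otimes V$ acts on $O$, with $\sum m_i\otimes v_i$ sending $x$ to $(\sum m_i(x)v_i)\cdot x$. Its image is normalised by $G$ and has dimension at least $\dim M$. So $G$ is not maximal.

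Thus $G$ is reductive. Suppose that its centre contains a copy of $\GG_m$. This group acts freely, so its orbits are closed. Hence $\CC[O]$ contains a non-zero finite-dimensional $G$-module $M$ of functions with $m(t\cdot x)=t\,m(x)$. The formula
\[
(m,x)\longmapsto(1+m(x))^{-1}\cdot x
\]
defines a faithful rational action of the vector group $M$, normalised by $G$. Once more $G$ is not maximal.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G\subset\Bir(X)$ be a connected linear algebraic group with a dense orbit $G/H$ of positive dimension.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $G/H$ is affine, then $G$ is maximal if and only if $G$ is semisimple, $H$ is irreducible and $(G,H)$ has no proper extension.
\item If $G$ is semisimple, then $G$ is maximal if and only if $K$ is irreducible, $F$ is rigid and $(G,H)$ has no proper extension. Under the first two conditions, the overgroups of $G$ are exactly the extensions, and $G$ lies in a maximal one.
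\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence in (2) and the description of the overgroups follow from Lemma \ref{lem:ext} and Propositions \ref{prop:structure} and \ref{prop:nec}. Under the first two conditions all overgroups are semisimple of rank at most $\dim X$. Their dimension is thus bounded, and one of them is maximal.

For (1), Lemma \ref{lem:ss} reduces us to the case where $G$ is semisimple. Then $K=H$ and $F$ is a point, and (2) applies.
\end{proof}

\subsection{Simple groups}

\begin{theorem}\label{thm:list}
Let $G$ be a simply connected simple group, of rank at least $9$ or of type $E_7$ or $E_8$, and let $H\subsetneq G$ be reductive. The image of $G$ in $\Bir(G/H)$ is maximal if and only if $H$ is irreducible and is not conjugate to one of the groups \textup{(i)--(v)} of Theorem \ref{intro2}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $H$ is irreducible. Suppose that the image of $G$ is not maximal, and take a proper overgroup of smallest dimension. It is an extension. We pull back $P=L\ltimes U$ and $R$ to its simply connected cover $S$. The map $G\to S$ may have a finite kernel, which then lies in $H$; we omit it from the notation. Thus $G$ is a maximal connected subgroup of $S$, the group $J=G\cap P$ is irreducible in $G$, and
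\[
L=JR,\qquad H=J\cap R,\qquad Z(L)^\circ\subset R.
\]
We find all possibilities for $H$, and check each time that they do give a larger group.

The product of the projections of $G$ to the simple factors of $S$ contains $G$. By maximality, either $S$ is simple, or $S=G\times G$ with $G$ embedded diagonally.

\emph{Step 1. The case $S=G\times G$.}
Here $P=S$, since $J$ is irreducible. Let $R_1$ and $R_2$ be the projections of $R$. They contain $H$, and $S=GR$ gives $G=R_1R_2$.

Suppose that $R_1=G$. Then $\fr$ has an ideal that maps isomorphically onto the first factor. It is not $\fg\oplus0$, because $S$ acts with finite kernel on $S/R$. So it is the graph of an automorphism $\sigma$, and it equals $\fr$, as graphs are maximal subalgebras. Then $S=GR$ forces $\fg^\sigma=0$, which is impossible for a simple Lie algebra.

So $R_1$ and, by symmetry, $R_2$ are proper irreducible subgroups. The first triple of Theorem \ref{thm:oni} is excluded, since the normaliser of $\SL_{2m-1}$ preserves a line. Hence $G=\Spin_{2m}$, and $R_1$, $R_2$ contain the groups $A$, $B$ of (iv) as their only simple factors of rank greater than $1$. These two factors are not isogenous, so $A\times B$ is a normal subgroup of $R$. Intersecting with the diagonal gives (iv) with $n=2m$.

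Conversely, for $H$ as in (iv), the group $R=(A\times B)H$ meets the diagonal in $H$, and $G/H=S/R$.

\emph{Step 2. The case where $S$ is simple and $P=S$.}
Then $S=GR$ is one of the factorizations of Theorem \ref{thm:oni}, since $S$ is not of type $B_3$, $D_4$ or $D_8$. As $G$ is maximal in $S$, it is the first factor. The first triple is excluded because $R$ is irreducible. So $G=\Spin_{2m-1}$ and $B$ is normal in $R$. This gives (iv) with $n=2m-1$. Conversely, for such an $H$ take $R=BH$.

\emph{Step 3. The possible embeddings when $S$ is simple and $P\neq S$.}
Since $E_7$ is not maximal in $E_8$, the group $S$ is classical. Let $V$ be its natural module and $N=\dim V$. If $V$ is a reducible $G$-module, then $G$ is the connected stabiliser of a non-degenerate subspace. As $G$ is simple, $(S,G)=(\Spin_{n+1},\Spin_n)$.

Suppose that $V$ is a simple $G$-module. We have $N-2\leq\dim S/P\leq\dim G$. By Weyl's dimension formula and our assumption on $G$, up to duality $V$ is one of:
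\begin{itemize}
\item the adjoint module, or the non-trivial summand of $\Lambda^2\CC^n$ for $\Sp_n$;
\item $S^2\CC^n$ or $\Lambda^2\CC^n$ for $\SL_n$;
\item the module of dimension $56$ for $E_7$;
\item $\CC^n$ for $\Spin_n$ or $\Sp_n$.
\end{itemize}
By maximality, $S$ is respectively $\Spin(V)$, $\SL(V)$, $\Sp(V)$ and $\SL_n$.

In the first case, all $G$-orbits in $V$ have codimension at least $7$, so the quadric in $\PP(V)$ has no open orbit. The other flag varieties of $S$ have dimension at least $2N-7>\dim G$. So this case does not occur.

In the second case, we claim that $S/P$ is $\PP(V)$ or $\PP(V^*)$. For $S^2\CC^n$, the other flag varieties have dimension at least $2N-4>n^2-1$. For $\Lambda^2\CC^n$ we have $3(N-3)>n^2-1$. So up to duality we need only consider lines, planes, and flags made of a line and a hyperplane.

If $n$ is odd, a general alternating form has a kernel of dimension $1$. The kernels of the members of a general pencil span a subspace of dimension at most $(n+1)/2$, since they are given by Pfaffians of degree $(n-1)/2$. Both facts contradict the irreducibility of $J$, so $n$ is even.

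The Pfaffian then cuts out $n/2\geq5$ points on a pencil, and their cross-ratios are non-constant invariants. A line and a hyperplane containing it define an endomorphism of $\CC^n$ up to a scalar. Its $n/2$ double eigenvalues are subject only to having sum zero, and their ratios are non-constant invariants. In neither situation is there an open orbit. This proves the claim, and $J$ is the group in (i).

In the third case, the isotropic Grassmannians of subspaces of dimension at least $3$ have dimension at least $156>133$. The module $\CC^2\otimes V$ of $\SL_2\times E_7$ is the isotropy representation of a symmetric space of rank $4$. So the orbits of $\GL_2\times E_7$ in it have codimension at least $3$. The bases of isotropic planes form a hypersurface, so $E_7$ has no open orbit on isotropic planes. Hence $S/P=\PP(V)$, and $J$ is the group in (v).

\emph{Step 4. The cases \textup{(i)} and \textup{(v)}.}
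Here $[L,L]$ is $\SL_{N-1}$ or $\Sp_{54}$, while $J^\circ$ is $\SO_n$, $\Sp_n$ or $E_6$. By Theorem \ref{thm:oni}, $J^\circ$ is not a factor of a proper factorization of $[L,L]$. So $R=L$ and $H=J$. Conversely, $G/J$ is open in a projective space on which $S$ acts.

\emph{Step 5. The case $(S,G)=(\Spin_{n+1},\Spin_n)$.}
An isotropic subspace of $\CC^{n+1}$ of dimension at least $2$ meets $\CC^n$ non-trivially, so its stabiliser in $G$ is not irreducible. Hence $S/P$ is the quadric, $J=\Spin_{n-1}$ and $L=Z(L)^\circ J$. The intersection $Z(L)^\circ\cap J$ is the kernel of $J\to\SO_{n-1}$, and it lies in $H$. So $H$ is the preimage of a subgroup of $\SO_{n-1}$. Conversely, for such an $H$ take $R=Z(L)^\circ H$; then $G/H$ is open in $S/RU$.

\emph{Step 6. The case $S=\SL_n$, with $G=\Spin_n$ or $\Sp_n$.}
Let $d_1,\dots,d_k$ be the sizes of the blocks of $L$, and let $L_i=\SL_{d_i}$. In the orthogonal case a general flag comes from an orthogonal decomposition, and $J=\mathrm S(\prod\Orth_{d_i})$. In the symplectic case a subspace of odd dimension has a non-zero radical, so all $d_i$ are even and $J=\prod\Sp_{d_i}$. Put $J_i=\SO_{d_i}$ or $\Sp_{d_i}$ respectively.

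We claim that $L_i\subset R$ whenever $J_i\neq L_i$. The projection of $R$ to $\PGL_{d_i}$ is irreducible and forms a factorization with the image of $J_i$. By Theorem \ref{thm:oni} it is all of $\PGL_{d_i}$. So $\fr$ has a simple ideal that maps onto $\fl_i$.

If this ideal is not $\fl_i$, it also maps non-trivially to some $\fl_j$ with $j\neq i$. Then $d_j\geq d_i$, so $\fr$ maps onto $\fl_j$ as well. Its image in $\fl_i\oplus\fl_j$ is therefore the graph of an isomorphism. Now $L=JR$ makes $L_i$ a product of two orthogonal, or of two symplectic, subgroups. Theorem \ref{thm:oni} excludes this, and the claim follows.

In the orthogonal case we get $R=L$ and $H=J$, which completes (iii). Conversely, $G/J$ is open in $S/P$.

In the symplectic case $R$ contains the normal subgroup $R_0=Z(L)^\circ\prod_{d_i\geq4}L_i$ of $L$, and $L=JR_0$. So $J\cap R_0\subset H\subset J$. Conversely, for any such $H$ the space $G/H$ is open in $S/R_0HU$.

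It remains to compute $J\cap R_0$. Let $s$ be the number of blocks of size $2$. If $s=0$, then $R_0=L$. If $s>0$, then $Z(L)^\circ$ consists of the block scalars $(z_i)$ with $\prod z_i^{d_i/2}=1$. An element of $J\cap R_0$ has $z_i=\pm1$ on the blocks of size $2$, and $z_i^{d_i/2}=\pm1$ on the other blocks. So $J\cap R_0=\{\pm1\}^s\times\prod_{d_i\geq4}\Sp_{d_i}$ if some $d_i\geq4$. Otherwise it is the group of signs with product $1$. This is (ii).
\end{proof}

\begin{corollary}\label{cor:cremona}
In each of the following cases $G/H$ is rational, and the image of $G$ is a maximal connected algebraic subgroup of $\Cr_d(\CC)$, where $d=\dim G/H$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G$ is as in Theorem \ref{thm:list}, and $H$ is the normaliser of a maximal torus.
\item $G=\SL_n$ with $n\geq10$, or $G=E_8$, and $H$ is a Borel subgroup of an irreducible semisimple subgroup $K\subsetneq G$.
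\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $H$ is irreducible and is not in the list. The variety of maximal tori is rational by a theorem of Chevalley \cite{Che}.

In (2), choose a Borel subgroup $B\supset H$ of $G$. The fibration $G/H\to G/B$ is Zariski locally trivial with rational fibre $B/H$, so $G/H$ is rational. The observable hull of $H$ is $K$, and $F=K/H$ is rigid by Example \ref{ex:flag}. So any overgroup $G'$ is semisimple.

The connected group $K$ is not in the list of Theorem \ref{thm:list}, so $G'$ and $G$ have the same image in $\Bir(G/K)$. The identity component $M$ of the kernel is a semisimple normal subgroup of $G'$ that acts faithfully on $F$. Since $\Aut^\circ(F)=K/Z(K)$ by \cite{Dem77}, we have $\dim M<\dim G$. So $\fg$ projects trivially to the ideal $\mathfrak m$ of $\fg'$, that is, $M$ commutes with $G$. Hence $M\subset N_K(H)/H$ is trivial.
\end{proof}

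\subsection{Twisted families}

Let a semisimple group $G$ act faithfully on $G/H$, with $H$ irreducible. Let $\Gamma$ be a subgroup of the finite group $N_G(H)/H$, acting faithfully on an irreducible quasi-projective variety $B$. Then $G$ acts on
\[
X=(G/H\times B)/\Gamma .
\]
If $G/H$ is spherical and $B/\Gamma$ is rational, then $X$ is rational. Indeed, $\CC(X)$ is purely transcendental over the field of invariants of a Borel subgroup, which is $\CC(B/\Gamma)$.

\begin{theorem}\label{thm:fib}
Suppose that $B$ is not ruled. Then the overgroups of $G$ in $\Bir(X)$ are those induced by the overgroups of $G$ in $\Bir(G/H)$ that commute with $\Gamma$. The birational conjugacy class of $G\subset\Bir(X)$ determines the birational class of $B$.
\end{theorem}

\begin{proof}
We may shrink $B$ so that it is smooth and $\Gamma$ acts freely. The fixed locus $X^H$ is then a finite union of copies of $B$, one of which is $\{[eH,b]\mid b\in B\}$. As $H$ is the stabiliser of a general point, this proves the last claim.

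Let $G'$ be an overgroup, acting regularly on a smooth model $X'$. After shrinking $B$ again, $X$ is a $G$-stable open subset of $X'$. The connected centraliser of $H$ in $G'$ preserves the component $\overline B$ of $X'^H$. It acts trivially on it, because $B$ is not ruled. So for $b\in B$ we have
\[
(\fg'b)^H=\fg'^Hb=0.
\]
On the other hand, $H$ acts trivially on $T_bX/\fg b$. Hence $\fg'b=\fg b$, and $Gb=G/H$ is open in $G'b$.

By Proposition \ref{prop:structure}, the radical of $G'$ acts trivially on each orbit $G'b$, so $G'$ is semisimple. By the same proposition, the stabiliser $G'_b$ is the product of the unipotent radical of a parabolic subgroup and a reductive subgroup of its Levi subgroup. Such groups form countably many conjugacy classes. Only finitely many members of each class can occur, since they are stabilisers of $H$-fixed points of the open orbit $G/H$.

So one subgroup $H'$ equals $G'_b$ for a Zariski dense set of points $b$, and therefore fixes $B$ pointwise. This gives a $G'$-equivariant morphism $G'/H'\times B\to X'$ that extends the quotient map $G/H\times B\to X$. Thus the action of $G'$ on $X$ is induced by a rational action on $G/H$. It normalises the Galois group $\Gamma$, and commutes with it because $G'$ is connected. The converse is clear.
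\end{proof}

\begin{example}
Let $n\geq10$ and let $h\in\CC[t]$ be square-free of degree at least $2$. Identify $\SL_n/\SO_n$ with the symmetric matrices of determinant $1$. Let $\Gamma=\mu_n$ act by scalars, and let $B$ be the curve $y^n=h(t)$. Then $X$ is birational to the rational variety
\[
\{(x,t)\in S^2\CC^n\times\CC\mid\det x=h(t)\}.
\]
By Theorems \ref{thm:list} and \ref{thm:fib}, the image of $\SL_n$ is maximal in $\Cr_{n(n+1)/2}(\CC)$. Varying $h$ in large degree gives continuous families of pairwise non-conjugate maximal subgroups.
\end{example}

\begin{remark}
Take $G/H=\SO_n/\SO_{n-1}$ with $n\geq4$, $\Gamma=\ZZ/2\ZZ$, and let $B$ be a double cover of $\PP^1$ with at least four branch points. Then $X$ is equivariantly birational to an Umemura quadric fibration, and we recover the maximality of $\SO_n$ proved in \cite{FZ}.

Indeed, let $G'$ be an extension of $(G,H)$ that commutes with $\Gamma$. If $J\neq G$, then $L/R=J/H$ is finite, so $R=L$. The dense orbit of $G'$ is then $G'/P$, which has no equivariant involution. Hence $J=G$, $P=G'$ and $G/H=G'/R$ with $R$ reductive. A maximal compact subgroup of $G'$ then acts faithfully on a compact manifold of dimension $n-1$. So $\dim G'\leq n(n-1)/2$, and $G'=G$.
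\end{remark}

\end{document}
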